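\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\fra}{Fra\"{\i}ss\'e}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\Su}{S_{univ}}

\begin{document}

\title[Confluent epimorphisms and maps to the circle]
{Short proofs for the projective Fra\"{\i}ss\'e limit of connected graphs
with confluent epimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

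\begin{abstract}
Charatonik, Kwiatkowska, and Roe obtained a new continuum from the family of
finite connected graphs with confluent epimorphisms. We give a short,
self-contained proof of both of their main theorems. Their classification of the
solenoids in this continuum, and their theorem that a dense set of its points
lies on no solenoid, are reduced to two elementary properties of maps to the
circle. One lifting lemma for open covers yields all the embeddings of arcs,
fans, pseudo-arcs, solenoids, and pseudo-solenoids. It shows in addition that
every tree-like continuum embeds through every point.
\end{abstract}

\maketitle

\section{Introduction}

Projective \fra\ limits were introduced by Irwin and Solecki \cite{IS}, who used
them to obtain the pseudo-arc from finite linear graphs. Other families of finite
structures lead to the Lelek fan \cite{BK} and to fences \cite{BC}.
Panagiotopoulos and Solecki \cite{PS} proved that finite connected graphs with
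monotone epimorphisms lead to the Menger curve.

The confluent maps of J.~J.~Charatonik \cite{JJC} form a larger class than the
monotone ones, and their version for graphs was introduced in \cite{CKRY}.
W.~J.~Charatonik, Kwiatkowska, and Roe \cite{CKR} discovered that this larger
class produces a continuum very different from the Menger curve. The purpose of
this article is to give a simpler proof of their two main theorems.

\begin{theorem}[\cite{CKR}]\label{A}
Finite connected graphs and confluent epimorphisms form a projective \fra\ family
$\mathcal G$. The edge relation of the limit $\G$ is transitive, and the
topological realization $X=|\G|$ is a continuum. Furthermore:
\begin{enumerate}
\item $X$ has the Kelley property;
\item $\dim X=1$;
\item $X$ is indecomposable;
\item every arc component of $X$ is dense;
\item every point of $X$ is the top of a Cantor fan contained in $X$;
\item $X$ is pointwise self-homeomorphic;
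\item $X$ is hereditarily unicoherent, so it contains no circle;
\item $X$ contains copies of the pseudo-arc, of the universal pseudo-solenoid,
and of the universal solenoid.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{CKR}]\label{B}
The continuum $X$ satisfies the following.
\begin{enumerate}
\item The points lying on a copy of the universal solenoid are dense.
\item The points lying on no solenoid are dense.
\item Every solenoid that embeds in $X$ is the universal one.
\end{enumerate}
\end{theorem}

No homeomorphism sends a point as in (1) to a point as in (2), whence:

\begin{corollary}[\cite{CKR}]
$X$ is not homogeneous.
\end{corollary}

The proof of Theorem \ref{B} in \cite{CKR} describes the subgraphs of $\G$ that
realize solenoids. This calls for a theory of almost wrapping maps and almost
graph-solenoids, followed by the construction of a special \fra\ sequence through
iterated unfoldings. We never represent a solenoid as a graph. To exclude
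solenoids we use only that through each of their points runs a line which winds
at constant speed around a circle and returns arbitrarily close to that point. We
confront this line with two properties of maps from $X$ to the circle: they have
roots of all orders (Theorem \ref{roots}), and at a generic point they cut $X$ into
two sides (Lemma \ref{sides}). The first property gives Theorem \ref{B}(3), and
also hereditary unicoherence. The second gives Theorem \ref{B}(2).

For embeddings we work with open covers of the continuum to be embedded. Hence we
need neither characterizations of solenoids and of the Cantor fan, nor \fra\
presentations of the pseudo-arc and of the pseudo-solenoid. The argument proves
more than is required.

\begin{theorem}\label{C}
\begin{enumerate}
\item If $Y$ is a tree-like continuum, $y\in Y$, and $x\in X$, then some
embedding of $Y$ in $X$ sends $y$ to $x$.
\item A circularly chainable continuum embeds in $X$ if and only if its first
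\v Cech cohomology group is divisible.
\end{enumerate}
\end{theorem}

No result of \cite{CKR} or \cite{CKRY} is assumed, but several ideas come from
there. Lemma \ref{criterion}, Theorems \ref{amalg} and \ref{trans}, Lemma
\ref{copies}, and the two-pass idea in Section \ref{s:indec} are theirs and are
included for completeness. Cyclic covers of graphs and the lifting of cycles by
the pigeonhole principle also occur in \cite{CKR}, and the graph in Lemma
\ref{sides} is essentially one step of their unfolding. Lifting of paths along
confluent maps of continua was studied by Charatonik and Prajs \cite{CP}, and open
covers indexed by graphs are the basis of \cite{BBV}. The relation between roots
of functions and divisibility of cohomology is well known, see \cite{BDKK}.
Obtaining generic objects from amalgamation is standard, see \cite{Truss,KR}.

\section{Definitions and background}

A \emph{graph} is a set with a reflexive and symmetric relation $\sim$. Subsets
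carry the induced relation, and in products and inverse limits $\sim$ is defined
coordinatewise. A \emph{path} is a sequence $a_0\sim\dots\sim a_k$; connectedness
and components of finite graphs refer to paths. We regard $\Z/k$ as a cycle, with
$i\sim j$ when $i-j\in\{0,\pm1\}$. A \emph{homomorphism} is a function preserving
$\sim$, and an \emph{epimorphism} is a homomorphism that is onto on vertices and
on edges.

An epimorphism $g\colon B\to A$ of finite graphs is \emph{confluent} if, for each
connected $Q\subseteq A$, it sends every component of $g^{-1}(Q)$ onto $Q$. By a
\emph{morphism} we mean a confluent epimorphism between nonempty finite connected
graphs. These graphs and morphisms make up $\mathcal G$.

A family of finite graphs and epimorphisms, countable up to isomorphism,
containing the identities and closed under composition, is a \emph{projective
\fra\ family} if, within the family, any two graphs are images of a third, and any
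$f\colon B\to A$, $g\colon C\to A$ admit $f'\colon D\to B$, $g'\colon D\to C$ with
$ff'=gg'$. An inverse sequence $(F_n)$ in the family, with bonding maps
$\alpha^m_n\colon F_m\to F_n$, is a \emph{\fra\ sequence} if
\begin{itemize}
\item[(F)] for each $g\colon B\to F_n$ in the family there are $m>n$ and
$h\colon F_m\to B$ in the family with $gh=\alpha^m_n$.
\end{itemize}
From the general theory we need only the following; see \cite[Theorem 2.4]{IS},
\cite{PS}, and \cite[Proposition 2.3]{BC}.

\begin{theorem}\label{general}
A projective \fra\ family has a \fra\ sequence. The inverse limits of any two such
sequences are isomorphic by a homeomorphism.
\end{theorem}

This inverse limit is the \emph{projective \fra\ limit}. When $\sim$ is transitive
on it, the quotient by $\sim$ is a compact metrizable space, the
\emph{topological realization}.

Maps between topological spaces are always continuous. For continua we refer to
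\cite{Nadler}. A continuum has the \emph{Kelley property} if, given a subcontinuum
$K$, a point $p\in K$, and $\varepsilon>0$, every point close enough to $p$ lies in
a subcontinuum at Hausdorff distance less than $\varepsilon$ from $K$. It is
\emph{pointwise self-homeomorphic} if every neighborhood of every point contains a
copy of the whole continuum through that point. It is \emph{indecomposable} if it
is not the union of two proper subcontinua, and \emph{hereditarily unicoherent} if
any two subcontinua have connected intersection.

The \emph{nerve} of a finite cover $(W_t)_{t\in H}$ by nonempty open sets is the
graph on $H$ in which $s\sim t$ means $W_s\cap W_t\ne\emptyset$. We speak of a
\emph{tree cover} if the nerve is a tree, and of a \emph{circular cover} if it is
$\Z/k$ with $k\ge4$. A continuum is \emph{tree-like} (\emph{circularly chainable})
if it has tree (circular) covers of arbitrarily small mesh. The arc and the
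pseudo-arc are tree-like. So is the \emph{Cantor fan}, the cone over the Cantor
set, whose apex is called the \emph{top}.

Let $\T_m=\R/m\Z$, with the quotient metric, and let $\T=\T_1$. A \emph{solenoid}
is a space homeomorphic to $\varprojlim\T_{L_k}$, where $L_1=1$,
$L_k\mid L_{k+1}$, $L_k\to\infty$, and the bonding maps are the natural ones.
Solenoids are circularly chainable and not chainable. The \emph{universal
solenoid} is $\Su=\varprojlim\T_{k!}$; it maps onto every solenoid. The
\emph{universal pseudo-solenoid} \cite{Rogers} is, as part of its definition, a
circularly chainable continuum that maps onto every non-chainable circularly
chainable continuum, in particular onto $\Su$. We use nothing else about it.

We also quote two classical facts, the first from \cite[Chapters V and VI]{HW} and
the second from \cite{Br}.

\begin{theorem}\label{classical}
Let $Y$ be a compact metric space.
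\begin{enumerate}
\item If $Y$ has finite closed covers of arbitrarily small mesh with no point in
three members, then $\dim Y\le1$. If $\dim Y\le 1$, every map from a closed subset
of $Y$ to $\T$ extends over $Y$.
\item The integral \v Cech cohomology group $\check H^1(Y)$ is isomorphic to the
group of maps $Y\to\T$ modulo those that lift to $\R$.
\end{enumerate}
\end{theorem}

\begin{definition}
$Y$ is \emph{divisible} if, for each $m\geq 1$, every map $u\colon Y\to\T$ lifts
to $\T_m$; equivalently, $u=mw$ for some map $w\colon Y\to\T$.
\end{definition}

The maps that lift to $\R$ form a divisible group. Thus $Y$ is divisible exactly
when the group $\check H^1(Y)$ is.

\section{Confluent epimorphisms and cells}

\begin{lemma}\label{criterion}
Let $g\colon B\to A$ be a homomorphism of nonempty finite graphs, with $A$
connected. Then $g$ is a confluent epimorphism if and only if
\begin{itemize}
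\item[(C)] for all $b\in B$ and $a\sim g(b)$ there is a path
$b=b_0,\dots,b_k,b'$ with $g(b_0)=\dots=g(b_k)$ and $g(b')=a$.
\end{itemize}
\end{lemma}

\begin{proof}
If $g$ is confluent and $a\neq g(b)$, follow a path in $g^{-1}(\{g(b),a\})$ from
$b$ until it first reaches $g^{-1}(a)$. If $a=g(b)$, take $b'=b$. Conversely,
repeated use of (C) lifts any path starting at $g(b)$, after repeating some of its
vertices, to a path starting at $b$. So $g$ is onto on vertices and edges, and it
is confluent.
\end{proof}

Condition (C) passes to components of preimages. Hence, if $g$ satisfies (C) and
$Q\subseteq A$ is nonempty and connected, \emph{the restriction of $g$ to any
component of $g^{-1}(Q)$ is a morphism onto $Q$}.

\begin{theorem}\label{amalg}
$\mathcal G$ is a projective \fra\ family. In fact, for morphisms $f\colon B\to A$
and $g\colon C\to A$, both coordinate maps are morphisms on each component of
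$B\times_AC=\{(b,c)\colon f(b)=g(c)\}$.
\end{theorem}

\begin{proof}
Morphisms compose, since a component of $(gh)^{-1}(Q)$ is a component of
$h^{-1}(Q')$ for some component $Q'$ of $g^{-1}(Q)$. Let $(b,c)\in B\times_AC$ and
$c'\sim c$. Condition (C) for $f$, $b$, and $g(c')$ gives a path
$b_0,\dots,b_k,b'$. The path $(b_0,c),\dots,(b_k,c),(b',c')$ verifies (C) for the
second coordinate map, and the first is symmetric. Taking a single vertex for $A$
shows that any two graphs are images of a third.
\end{proof}

\begin{notation}
Fix a \fra\ sequence $(F_n)$ for $\mathcal G$, with limit $\G$, and write
$\x=(x_n)$ for elements of $\G$. Given a morphism $g\colon B\to F_n$, take $h$ as
in (F) and put $\psi(\x)=h(x_m)$. Then $\psi\colon\G\to B$ is a continuous
epimorphism with $g\psi(\x)=x_n$. We call any continuous epimorphism with this
property a \emph{projection over $g$}.
\end{notation}

\begin{theorem}\label{trans}
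There are no three distinct vertices $\x\sim\y\sim\z$ in $\G$. Thus $\sim$ is an
equivalence relation whose classes have at most two elements.
\end{theorem}

\begin{proof}
Otherwise $x_n,y_n,z_n$ are distinct for some $n$. Subdivide the edge $x_ny_n$ by
a new vertex $s$ and send $s$ to $y_n$. This defines a morphism onto $F_n$; let
$\psi$ be a projection over it. Then $\psi(\y)\in\{s,y_n\}$ is adjacent to both
$x_n$ and $z_n$ in the subdivided graph, which is false.
\end{proof}

Let $\pi\colon\G\to X=|\G|$ be the quotient map and fix a metric on $X$. The
\emph{cells} of $F_n$ are the sets $X_a=\pi(\{\x\colon x_n=a\})$, $a\in F_n$.
Their largest diameter $\mu_n$ tends to $0$, as $\pi$ is uniformly continuous. More
generally, the cells of a projection $\psi$ over $g\colon B\to F_n$ are the sets
$X^\psi_b=\pi(\psi^{-1}(b))\subseteq X_{g(b)}$. The definitions and Theorem
\ref{trans} give the following.

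\begin{observation}\label{cells}
The cells of $F_n$, or of a projection, are nonempty closed sets covering $X$. No
point is in three of them, and two of them meet exactly when their vertices are
adjacent. Consequently, the vertices whose cells meet a given connected subset of
$X$ form a connected graph.
\end{observation}

A partition of $X$ into two nonempty closed sets would disconnect $F_n$ as soon as
$\mu_n$ is less than their distance. So $X$ is a continuum. It is nondegenerate,
because a projection over $F_1\times\Z/4\to F_1$ has two disjoint cells.

The next construction will be used twice.

\begin{lemma}\label{attach}
Let $f\colon H\to A$ be a homomorphism of nonempty finite connected graphs and let
$Z\subseteq H$. Assume that for $t\in H\setminus Z$ each neighbor of $f(t)$ is the
image of a neighbor of $t$. Form $B$ from $H$ by attaching, for every $z\in Z$, a
separate copy $A_z$ of $A$, with its vertex $f(z)$ identified with $z$. Then the
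natural extension $B\to A$ of $f$ is a morphism.
\end{lemma}

\begin{proof}
$B$ is connected, and (C) holds with $k=0$.
\end{proof}

\section{Dimension, Kelley property, and small copies}

Theorem \ref{classical}(1), applied to the cells of the graphs $F_n$, gives
$\dim X\le1$. As $X$ is a nondegenerate continuum, Theorem \ref{A}(2) follows.

\begin{lemma}\label{copies}
Let $Q\subseteq F_n$ be connected and let $\x\in\G$ satisfy $x_n\in Q$. Then
$\bigcup_{a\in Q}X_a$ contains a copy of $X$ that passes through $\pi(\x)$ and meets
$X_a$ for every $a\in Q$.
\end{lemma}

\begin{proof}
For $m\ge n$ let $Q_m$ be the component of $x_m$ in $(\alpha^m_n)^{-1}(Q)$. For
$l>m$ the set $Q_l$ is a component of $(\alpha^l_m)^{-1}(Q_m)$, so the bonding maps
restrict to morphisms $Q_l\to Q_m$. We check (F) for $(Q_m)$.

Let $g\colon W\to Q_m$ be a morphism. In $B=W\sqcup(F_m\setminus Q_m)$ join
$w\in W$ to $a\in F_m\setminus Q_m$ whenever $g(w)\sim a$, and extend $g$ by the
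identity. The extension satisfies (C): for $b\in W$ and $a\in Q_m$ by the
assumption on $g$, and in all other cases with $k=0$. Every component of $B$ maps
onto $F_m$ and so meets $W$; hence $B$ is connected. Take a morphism
$h\colon F_l\to B$ with $gh=\alpha^l_m$. Then $Q_l$ is a component of $h^{-1}(W)$,
so $h$ restricts to the required morphism $Q_l\to W$.

By Theorem \ref{general}, the subgraph $\varprojlim Q_m$ of $\G$ is isomorphic to
$\G$. It contains $\x$ and projects onto $Q$. Its image under $\pi$ is the desired
copy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1) and (6)]
Taking $Q=\{x_n\}$ gives a copy of $X$ through $\pi(\x)$ of diameter at most
$\mu_n$. This proves (6).

For (1), let $K$ be a subcontinuum. The set
$Q=\{a\in F_n\colon X_a\cap K\ne\emptyset\}$ is connected. By Lemma \ref{copies},
each point of the neighborhood $X\setminus\bigcup_{a\notin Q}X_a$ of $K$ lies in a
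continuum at Hausdorff distance at most $\mu_n$ from $K$.
\end{proof}

\section{Indecomposability}\label{s:indec}

\begin{proof}[Proof of Theorem \ref{A}(3)]
Suppose that $X$ is the union of proper subcontinua $K$ and $L$. For large $n$ each
of them misses some cell of $F_n$. Take a path $a_0,\dots,a_k=a_0$ visiting all
vertices of $F_n$. Let $H$ be the linear graph $0\sim1\sim\dots\sim2k$, and put
$f(i)=a_{i\bmod k}$. Apply Lemma \ref{attach} with $Z=H$, and let $\psi$ be a
projection over the resulting morphism $B\to F_n$.

One of the two continua, say $K$, meets two of the cells
$X^\psi_0,X^\psi_k,X^\psi_{2k}$. The set
$\{b\in B\colon X^\psi_b\cap K\ne\emptyset\}$ is connected, so it contains
$\{0,\dots,k\}$ or $\{k,\dots,2k\}$. Both of these map onto $F_n$. Thus $K$ meets
every cell of $F_n$, a contradiction.
\end{proof}

\section{Arc components, tree-like continua, and pseudo-solenoids}

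In this section $Y$ is a continuum. We embed it in $X$ by lifting open covers
along the \fra\ sequence.

\begin{definition}
For a finite graph $A$, an \emph{$A$-cover} of $Y$ is a cover $(U_a)_{a\in A}$ by
open, possibly empty, sets such that no point lies in $U_a$ for three different
$a$, and $U_a\cap U_{a'}\neq\emptyset$ implies $a\sim a'$. A \emph{lift} of it
along $g\colon B\to A$ is a $B$-cover $(V_b)$ with $V_b\subseteq U_{g(b)}$ for all
$b$.
\end{definition}

A homomorphism $h\colon H\to B$ \emph{pushes forward} an $H$-cover $(W_t)$ to the
$B$-cover $V_b=\bigcup_{h(t)=b}W_t$. A tree cover or circular cover $(W_t)$ with
nerve $H$ is an $H$-cover. If its mesh is small enough relative to an $A$-cover
$(U_a)$, we can choose $f\colon H\to A$ with
\begin{equation}\label{refine}
W_t\subseteq U_{f(t)}\quad\text{for all }t\in H,
\end{equation}
and any such $f$ is a homomorphism. If a point $y_0\in U_a$ is given in advance, we
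can also arrange that $y_0\in W_{t_0}$ and $f(t_0)=a$ for some $t_0$.

\begin{lemma}\label{subdivide}
Let $(W_t)$ be an $H$-cover, let $y_0\in W_{t_0}$, and let $H'$ arise from $H$ by
subdividing edges. There is an $H'$-cover $(W'_t)$ such that $y_0\in W'_{t_0}$,
$W'_t\subseteq W_t$ for $t\in H$, and $W'_r\subseteq W_s\cap W_t$ for each vertex
$r$ inserted in an edge $st$.
\end{lemma}

\begin{proof}
By induction we may assume that just one vertex $r$ is inserted, in the edge $st$.
For $p\in\{s,t\}$ let $E_p\subseteq W_p$ consist of the points lying in no member
of the cover other than $W_p$, together with $y_0$ if $p=t_0$. The sets $E_s$ and
$E_t$ are closed and disjoint, so they have disjoint open neighborhoods
$W'_s\subseteq W_s$ and $W'_t\subseteq W_t$. Put $W'_r=W_s\cap W_t$ and keep all
other members. These sets cover $Y$, and $W'_r$ misses $W_p$ for $p\ne s,t$. So
they form an $H'$-cover.
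\end{proof}

\begin{lemma}\label{lift}
Let $g\colon B\to A$ be a morphism and $(U_a)$ an $A$-cover of $Y$.
\begin{enumerate}
\item If $Y$ is tree-like and $y_0\in U_{g(b_0)}$, then $(U_a)$ has a lift $(V_b)$
along $g$ with $y_0\in V_{b_0}$.
\item If $Y$ is circularly chainable and divisible, then $(U_a)$ has a lift
along~$g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $b,b'\in B$ \emph{linked} if a path in $g^{-1}(\{g(b),g(b')\})$ joins them. It
is enough to find an $H$-cover $(W_t)$ and a function $h\colon H\to B$ such that
$W_t\subseteq U_{gh(t)}$ and adjacent vertices have linked images. Indeed, the
linking paths extend $h$ to a homomorphism on a subdivision $H'$ of $H$. The cover
from Lemma \ref{subdivide} satisfies $W'_r\subseteq U_{gh(r)}$ for all $r\in H'$, so
its push-forward is a lift. Moreover, a given $y_0\in W_{t_0}$ ends up in
$V_{h(t_0)}$.

(1) Take a tree cover and $f$ as in \eqref{refine}, with $y_0\in W_{t_0}$ and
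$f(t_0)=g(b_0)$. Put $h(t_0)=b_0$. Moving away from $t_0$ in the tree, use (C) to
choose $h(t)\in g^{-1}(f(t))$ linked to the image of the preceding vertex.

(2) Take a circular cover $(W_i)_{i\in\Z/k}$ and $f$ as in \eqref{refine}. By (C)
there is a sequence $b_0,b_1,\dots$ with $g(b_i)=f(i\bmod k)$ and with consecutive
terms linked. Two of $b_0,b_k,b_{2k},\dots$ coincide, so after discarding an
initial segment we have $b_0=b_{mk}$ for some $m\geq1$. A partition of unity
subordinate to $(W_i)$ gives the usual map to the nerve, $u\colon Y\to\T_k$, with
$u^{-1}((i-1,i+1))\subseteq W_i$. By divisibility and rescaling, $u$ lifts to
$v\colon Y\to\T_{mk}$. The cover by the sets $v^{-1}((i-1,i+1))$, $i\in\Z/mk$, and
the function $h(i)=b_i$ are what we need.
\end{proof}

\begin{theorem}\label{embed}
Let $Y$ be tree-like, or circularly chainable and divisible, and let $(U_a)$ be an
$F_n$-cover of $Y$. There is an embedding $e\colon Y\to X$ that sends every point
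of each $U_a$ to within $\mu_n$ of $X_a$. If $Y$ is tree-like, $\x\in\G$, and
$y_0\in U_{x_n}$, we can also have $e(y_0)=\pi(\x)$.
\end{theorem}

\begin{proof}
We refer to the last sentence as the pointed case. Fix pairs $(K_j,L_j)$, $j\ge1$,
of disjoint closed subsets of $Y$ such that every pair of distinct points lies in
some $K_j\times L_j$. Starting with $n_1=n$ and the given cover, we construct
$n_1<n_2<\dots$ and $F_{n_j}$-covers $(U^j_a)$ such that
\begin{itemize}
\item[(i)] $(U^{j+1}_a)$ is a lift of $(U^j_a)$ along the bonding map;
\item[(ii)] if $U^{j+1}_a$ meets $K_j$ and $U^{j+1}_{a'}$ meets $L_j$, then
$a\not\sim a'$;
\item[(iii)] in the pointed case, $y_0\in U^j_a$ for $a=x_{n_j}$.
\end{itemize}

Suppose that $(U^j_a)$ is given. By (F) there is a morphism
$h\colon F_{n_{j+1}}\to F_{n_j}\times\Z/4$ whose first coordinate is the bonding
map. Take a tree cover or circular cover $(W_t)_{t\in H}$ of mesh less than half the
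distance between $K_j$ and $L_j$, and $f\colon H\to F_{n_j}$ as in \eqref{refine}.
In the pointed case let $y_0\in W_{t_0}$ and $f(t_0)=x_{n_j}$. Put $\kappa(t)=0$ if
$W_t$ meets $K_j$, $\kappa(t)=2$ if $W_t$ meets $L_j$, and $\kappa(t)=1$ otherwise.
Then $\kappa\colon H\to\Z/4$ is a homomorphism. In the pointed case add a constant
to $\kappa$ so that $(f(t_0),\kappa(t_0))=h(x_{n_{j+1}})$. Push $(W_t)$ forward by
$(f,\kappa)$ and lift the result along $h$ by Lemma \ref{lift}. This gives
$(U^{j+1}_a)$ satisfying (i) and (iii). For $a,a'$ as in (ii), the second coordinates
of $h(a)$ and $h(a')$ differ by $2$, so $a\not\sim a'$.

Call $\z\in\G$ an \emph{address} of $y\in Y$ if $y\in U^j_{z_{n_j}}$ for all $j$. By
(i) and compactness every point has an address, and any two addresses of a point
are adjacent. So we may define $e(y)=\pi(\z)$. If $y\in U^j_a$, then
$z_{n_j}\sim a$, so $e(y)$ is within $\mu_{n_j}$ of $X_a$. In particular $e(U^j_a)$
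has diameter at most $3\mu_{n_j}$, and $e$ is continuous. It is injective by (ii).
In the pointed case $\x$ is an address of $y_0$.
\end{proof}

\begin{lemma}\label{onto}
A circularly chainable continuum $Y$ that maps onto $\Su$ is divisible.
\end{lemma}

\begin{proof}
Computed from a cofinal sequence of circular covers, $\check H^1(Y)$ is a direct
limit of infinite cyclic groups, so it is isomorphic to a subgroup of $\mathbb Q$.
It therefore suffices to find one nonzero element divisible by all positive
integers.

Let $q_k\colon Y\to\T_{k!}$ be the coordinates of a surjection onto $\Su$. Each
$q_k$ is onto and lifts $q_1$, so the class of $q_1$ is divisible by every $k!$.
Suppose that $q_1$ lifts to $r\colon Y\to\R$. Then $q_k-r\colon Y\to\T_{k!}$ takes
finitely many values, hence is constant. But then $q_k$ is not onto once $k!$
exceeds the length of $r(Y)$. So the class of $q_1$ is nonzero.
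\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1) and Theorem \ref{A}(4), (5), (8)]
Let $x=\pi(\x)$. Apply Theorem \ref{embed} to the $F_1$-cover with $U_{x_1}=Y$ and
all other members empty. For tree-like $Y$ we get Theorem \ref{C}(1), which
includes (5) and the embedding of the pseudo-arc. By Lemma \ref{onto} we may also
take for $Y$ the universal solenoid or the universal pseudo-solenoid. This
proves~(8).

For (4), let $a\in F_n$ and take a path $x_n=a_0,\dots,a_k=a$ with $k\ge1$. Cover
$Y=[0,k]$ by the sets $Y\cap(i-1,i+1)$, $0\le i\le k$, and push this cover forward
by $i\mapsto a_i$. Theorem \ref{embed} gives an arc from $x$ to a point within
$\mu_n$ of $X_a$. Since $n$ and $a$ are arbitrary, the arc component of $x$ is
dense.
\end{proof}

\section{Divisibility and hereditary unicoherence}

\begin{theorem}\label{roots}
Every closed subset of $X$ is divisible.
\end{theorem}

\begin{proof}
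By Theorem \ref{classical}(1) it is enough to lift a map $u\colon X\to\T$ to $\T_m$.
Choose $n$ so that all sets $u(X_a)$, $a\in F_n$, have diameter less than
$\frac18$, and pick $w_a\in u(X_a)$. On the finite set
\[
B=\{(a,\zeta)\colon a\in F_n,\ \zeta\in\T_m,\ \zeta\equiv w_a \bmod 1\}
\]
let $(a,\zeta)\sim(a',\zeta')$ mean that $a\sim a'$ and $d(\zeta,\zeta')<\frac14$.
Since $a\sim a'$ implies $d(w_a,w_{a'})<\frac14$, the first coordinate map satisfies
(C) with $k=0$. Restrict it to a component of $B$, and let
$\psi(\x)=(x_n,\zeta(\x))$ be a projection over the restriction.

Write $u\pi(\x)=w_{x_n}+\delta(\x)$, where
$\delta\colon\G\to(-\frac18,\frac18)$ is continuous. Then $v=\zeta+\delta$ is a
lift of $u\pi$ to $\T_m$. If $\x\sim\y$, then $v(\x)$ and $v(\y)$ agree modulo $1$
and are less than $\frac12$ apart, so they are equal. Hence $v$ induces the required
map on $X$.
\end{proof}

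Theorems \ref{embed} and \ref{roots} together prove Theorem \ref{C}(2).

\begin{proof}[Proof of Theorem \ref{A}(7)]
Suppose that $K$ and $L$ are subcontinua and that $K\cap L$ is the union of disjoint
nonempty closed sets $P_0$ and $P_1$. Take $f\colon K\to[0,1]$ equal to $i$ on
$P_i$. Define $u\colon K\cup L\to\T$ as $f\bmod1$ on $K$ and as $0$ on $L$, and let
$v$ be a lift of $u$ to $\T_2$. By connectedness, $v$ is constant on $L$ and $v-f$ is
constant on $K$. So $f$ is constant modulo $2$ on $K\cap L$, a contradiction.
\end{proof}

\section{Non-homogeneity}

This section contains the proof of Theorem \ref{B}.

\subsection{The solenoids contained in $X$}

Let $x=(\xi_k)$ be a point of a solenoid $S=\varprojlim\T_{L_k}$. Define
$\gamma\colon\R\to S$ by $\gamma(t)=(\xi_k+t)_k$, and $u\colon S\to\T$ by
$u((\eta_k)_k)=\eta_1-\xi_1$. The first $k$ coordinates of $\gamma(L_k)$ are those of
$x$. Therefore
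\begin{equation}\label{line}
\gamma(0)=x,\qquad u\gamma(t)=t\bmod1,\qquad\gamma(L_k)\to x.
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}(1) and (3)]
By Theorem \ref{A}(6) and (8), each nonempty open subset of $X$ contains a copy of
$X$, hence one of $\Su$. This is (1).

Suppose that $S$ embeds in $X$, and let $m\geq1$. By Theorem \ref{roots}, $u$ lifts to
$v\colon S\to\T_m$. The map $t\mapsto v\gamma(t)-t$ takes finitely many values, so it
is constant. Now $\gamma(L_k)\to\gamma(0)$ gives $L_k\to0$ in $\T_m$, that is,
$m\mid L_k$ for large $k$. Thus $(L_k)$ and $(k!)$ are both cofinal in the positive
integers ordered by divisibility, and $S$ is homeomorphic to $\Su$.
\end{proof}

\subsection{Points of $X$ that lie on no solenoid}

\begin{definition}
A vertex $\x\in\G$ is \emph{generic} if for every $n$, every morphism
$g\colon B\to F_n$, and every $b\in g^{-1}(x_n)$, some projection over $g$ sends
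$\x$ to $b$.
\end{definition}

\begin{lemma}\label{generic}
The generic vertices form a dense $G_\delta$ subset of $\G$.
\end{lemma}

\begin{proof}
Fix $n$, $g\colon B\to F_n$, and $b\in B$; up to isomorphism there are countably many
choices. Let $O$ be the set of $\x$ such that $x_n\neq g(b)$ or some projection over
$g$ sends $\x$ to $b$. It is open, and by the Baire category theorem it suffices to
show that it is dense.

Let $m\geq n$ and $c\in F_m$. We look for $\x\in O$ with $x_m=c$, and may assume that
$\alpha^m_n(c)=g(b)$. Let $D$ be the component of $(b,c)$ in $B\times_{F_n}F_m$. By
Theorem \ref{amalg} there is a projection $\chi$ over $D\to F_m$, and its first
coordinate is a projection over $g$. Any $\x\in\chi^{-1}(b,c)$ will do.
\end{proof}

Below, an interval of reals also denotes its image in $\T$.

\begin{lemma}\label{sides}
Let $\x$ be generic, $x=\pi(\x)$, and let $u\colon X\to\T$ satisfy $u(x)=0$. Then $X$
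is the union of closed sets $X^-,X^0,X^+$ such that $x\in X^0$,
$X^-\cap X^+=\emptyset$, and
\[
\tfrac12\notin u(X^0),\quad u(X^0\cap X^-)\subseteq(-\tfrac12,0),\quad
u(X^0\cap X^+)\subseteq(0,\tfrac12).
\]
\end{lemma}

\begin{proof}
Choose $n$ so that all sets $u(X_a)$, $a\in A=F_n$, have diameter less than
$\frac18$. Let $M$ be the component of $x_n$ in
\[
\{a\in A\colon u(X_a)\text{ meets }[-\tfrac14,\tfrac14]\},
\]
and let $Z$ be the set of vertices outside $M$ with a neighbor in $M$. For $a\in M$
we have $u(X_a)\subseteq(-\frac38,\frac38)$. For $z\in Z$ the set $u(X_z)$ thus meets
$(-\frac38,\frac38)$ and misses $[-\frac14,\frac14]$, so it lies in $(-\frac12,0)$ or
in $(0,\frac12)$. Split $Z$ into $Z^-$ and $Z^+$ accordingly. No edge joins $Z^-$ to
$Z^+$, since the corresponding cells are disjoint.

Apply Lemma \ref{attach} to the inclusion of $H=M\cup Z$ in $A$. The resulting graph
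$B$ is the disjoint union of $M$ and the two sets $B^\pm=\bigcup_{z\in Z^\pm}A_z$. No
edge joins $B^-$ to $B^+$, and every edge from $M$ to $B^\pm$ ends in $Z^\pm$. Since
$\x$ is generic, there is a projection $\psi$ over $B\to A$ with $\psi(\x)\in M$. Put
\[
X^0=\pi(\psi^{-1}(M)),\qquad X^\pm=\pi(\psi^{-1}(B^\pm)).
\]
By Observation \ref{cells}, $X^-\cap X^+=\emptyset$ and
$X^0\cap X^\pm\subseteq\bigcup_{z\in Z^\pm}X_z$. Also
$x\in X^0\subseteq\bigcup_{a\in M}X_a$. The lemma follows.
\end{proof}

A line as in \eqref{line} can cross $X^0$ only from $X^-$ to $X^+$, and so it cannot
come back. Here are the details.

\begin{proof}[Proof of Theorem \ref{B}(2)]
By Lemma \ref{generic} it suffices to show that, for generic $\x$, the point
$x=\pi(\x)$ lies on no solenoid. Suppose that it lies on a solenoid $S\subseteq X$.
Take $\gamma$ and $u$ as in \eqref{line}, extend $u$ over $X$ by Theorem
\ref{classical}(1), and apply Lemma \ref{sides}. The preimages $T^-,T^0,T^+$ of
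$X^-,X^0,X^+$ under $\gamma$ are closed and cover $\R$. Further,
$T^-\cap T^+=\emptyset$, the set $T^0$ misses $\Z+\frac12$, and
\begin{equation}\label{signs}
T^0\cap T^-\subseteq\Z+(-\tfrac12,0),\qquad T^0\cap T^+\subseteq\Z+(0,\tfrac12).
\end{equation}

Since $x\in X^0$ and $u(x)=0$, the point $x$ is outside the closed set $X^-\cup X^+$.
By \eqref{line}, so is $\gamma(L)$ for some integer $L\geq1$. Thus $T=T^-\cup T^+$
contains $\frac12$ and $L-\frac12$, but neither $0$ nor $L$. The first and the last
point of $T\cap[0,L]$ belong to $T^0$, so by \eqref{signs} the first is in $T^+$ and
the last is in $T^-$.

Hence we can choose $s<t$ in $[0,L]$ with $s\in T^+$, $t\in T^-$, and $t-s$ as small
as possible. Then $(s,t)$ misses $T$, so $[s,t]\subseteq T^0$. By \eqref{signs},
$s\in(i,i+\frac12)$ for some integer $i$. As $i+\frac12\notin T^0$, also
$t\in(i,i+\frac12)$. This contradicts \eqref{signs}, because $t\in T^0\cap T^-$.
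\end{proof}

\begin{remark}
The points lying on no solenoid are even comeager. Indeed, let $\x$ be generic. Add
to $F_n$ a new vertex $b$ joined only to $x_n$, and send it to $x_n$. A projection
taking $\x$ to $b$ shows that $y_n=x_n$ whenever $\y\sim\x$. So
$\pi^{-1}(\pi(\x))=\{\x\}$. The image of the set of generic vertices is therefore a
dense set with $\sigma$-compact complement.
\end{remark}

\section{Open problems}

Theorem \ref{C} answers some questions from \cite[Section 10]{CKR}. Every point of
$X$ lies on a pseudo-arc. The pseudo-circle has first cohomology group $\Z$, so it
does not embed in $X$. The solenoid of pseudo-arcs over $\Su$ \cite{Rogers2} is
circularly chainable and maps onto $\Su$, so it does embed, by Lemma \ref{onto}.

We do not settle the problems, posed in \cite{CKR}, of describing all subcontinua of
$X$ and of characterizing $X$ topologically. Our proof of Theorem \ref{B}(2) uses a
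line inside the solenoid, which suggests one more question.

\begin{question}
Does every point of $X$ lie on a copy of the universal pseudo-solenoid?
\end{question}

\end{document}
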